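\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\cproof}{\noindent{\it Proof of Claim.}\ }
\newcommand{\cqed}{\hfill\rule{1.3mm}{3mm}\medskip}
\newcommand{\wec}[1]{{\mathbf{#1}}}
\newcommand{\m}[1]{{\mathbf{#1}}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Li}{{\mathcal L}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\sg}[1]{\langle #1\rangle}
\begin{document}

\title[Varieties with fewer than exponentially many models]
{Locally finite varieties with fewer than exponentially many models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{08B05 (03C05, 03C45, 05A16)}

\begin{abstract}
We prove that a locally finite variety either has exponentially many
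$n$-generated members, or is the varietal product of an affine variety and
a variety equivalent to a linear many-sorted unary variety. We determine
the growth rates that the second factor can have. The theorem of Idziak,
McKenzie and Valeriote on varieties with polynomially many models follows
as a special case.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about varieties that have few finitely generated members.
The \emph{$G$-spectrum} of a variety $\V$ is the function $G_\V(n)$ that
counts, up to isomorphism, the members of $\V$ that can be generated by
$n$ elements.

Kearnes, Kiss and Szendrei \cite{kks}, extending a theorem of Givant
\cite{givant}, settled the extreme case where all finitely generated
members are free. To treat locally finite varieties where only the large
ones are free, they turned to the $G$-spectrum and to the work of Idziak,
McKenzie and Valeriote \cite{imv}, which builds on \cite{bi,im}. The
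theorem of \cite{imv} is that a locally finite variety has polynomially
bounded $G$-spectrum if and only if it is a varietal product of
\begin{itemize}
\item an affine variety over a ring of finite representation type, and
\item finitely many matrix powers of varieties of $\Gamma$-sets with
constants, for finite groups $\Gamma$.
\end{itemize}

Good structure does not end at polynomial growth. For example, the
identity $f(f(x))=f(x)$ defines a variety with
$\log G_\V(n)\asymp\sqrt n$. (We write $g\asymp h$ if $g/h$ is eventually
bounded between two positive constants.) We show that the dividing line
lies at exponential growth. Call $\V$ \emph{exponential} if there is a
$c>0$ such that $G_\V(n)\ge 2^{cn}$ for all large $n$.

Two more definitions are needed to state the result. We write
$\V=\V_1\otimes\V_2$ if $\V$ is the join of subvarieties $\V_1,\V_2$ and
some term $d(x,y)$ equals $x$ in $\V_1$ and $y$ in $\V_2$. Each member of
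$\V$ is then uniquely a product of a member of $\V_1$ and a member of
$\V_2$, and $G_\V=G_{\V_1}G_{\V_2}$.

By a \emph{unary variety} we mean a class $\U$ of algebras with finitely
many sorts and with operations of arity $0$ or $1$, defined by identities
in at most one variable. Sorts may be empty, but we require each member to
embed in one with no empty sort. We call $\U$ \emph{linear} if
$b,c\in\sg a$ always implies $b\in\sg c$ or $c\in\sg b$, where $\sg a$ is
the subalgebra generated by $a$. A member $\m D$ with nonempty sorts
$D_1,\dots,D_r$ yields a one-sorted algebra $\m D^\times$ on
$D_1\times\dots\times D_r$, whose operations are all those whose
coordinates are term operations of $\m D$. The isomorphic copies of these
algebras form a variety $\U^\times$. A one-sorted variety is
\emph{linear} if it is definitionally equivalent to $\U^\times$ for some
linear $\U$. (We do not distinguish between $0$-ary operations and
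constant unary operations of one-sorted algebras, and these algebras are
never empty.)

\begin{thm}\label{main}
Let $\V$ be a locally finite variety.
\begin{enumerate}
\item $\V$ fails to be exponential if and only if $\V=\A\otimes\Li$, where
$\Li$ is linear and $\A$ is an affine variety that is not exponential.
\item If $\V$ is linear and nontrivial, then $\log G_\V(n)$ has the order
of one of the functions
\begin{equation}\label{rates}
\log n,\qquad n^{d/(d+1)},\qquad \frac{n}{(\log^{(j)}n)^{1/d}}
\qquad(d,j\ge1),
\end{equation}
where $\log^{(j)}$ is the $j$-fold iterated logarithm. All of these orders
occur.
\item Suppose that $\V$ is affine and that its ring has squarefree
characteristic. Then $G_\V$ is polynomially bounded if the ring has finite
representation type, and $\V$ is exponential otherwise.
\end{enumerate}
\end{thm}

Items (1) and (2) are the new results, while (3) is a consequence of known
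facts about modules. Together they describe every locally finite variety
that is not exponential, up to one question about finite rings that we do
not settle: whether ``squarefree'' can be deleted from (3).

The proof does not use the structure theory of \cite{imv}. In
Section~\ref{balanced} we count solutions of equations in one fixed finite
algebra, and find that they separate exponentially many finitely generated
algebras unless that algebra is \emph{balanced}. This is a version of the
rank one condition from the complexity theory of counting problems
\cite{bg,dr}. In Section~\ref{structure} we decompose the varieties whose
finite members are balanced. The one deep result used there is the theorem
of Kiss and Valeriote \cite{kv} on Hamiltonian varieties. The shape of the
decomposition, linear unary varieties, and the device of splitting a
variety into sorts all come from McKenzie and Valeriote's work on
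decidability \cite{mv}; see also \cite{hsv}. In Section~\ref{counting} we
count the members of the two factors. The list (\ref{rates}) agrees with
the one found by Braunfeld \cite{braunfeld} for the subexponential growth
rates of $\omega$-categorical structures. The last section recovers the
theorem of \cite{imv} and states what is left undone.

\section{Balanced algebras}\label{balanced}

An algebra is \emph{abelian} if it satisfies the \emph{term condition}
\[
t(\wec a,\wec u)=t(\wec a,\wec v)\quad\Longrightarrow\quad
t(\wec b,\wec u)=t(\wec b,\wec v)
\]
for all terms $t$. A variety is \emph{affine} if its members are
polynomially equivalent to modules. This holds exactly when the variety is
abelian and has a Maltsev term \cite{fm}.

Let $\m H$ be a finite algebra, and let $\Sigma(\wec x,\wec y,\wec z)$ be
a finite set of equations between terms. The \emph{matrix} of $\Sigma$ has
as its entry $M(\wec a,\wec b)$ the number of tuples $\wec c$ such that
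$\Sigma(\wec a,\wec b,\wec c)$ holds in $\m H$.

\begin{df}
$\m H$ is \emph{balanced} if the matrix $M$ of every such $\Sigma$
satisfies
\[
M(\wec a,\wec b)\,M(\wec a',\wec b')=M(\wec a,\wec b')\,M(\wec a',\wec b)
\]
whenever $M(\wec a,\wec b)$, $M(\wec a,\wec b')$ and $M(\wec a',\wec b)$
are nonzero. In particular, the fourth entry is then nonzero.
\end{df}

\begin{lm}\label{abelian}
Every balanced algebra is abelian.
\end{lm}

\begin{proof}
Take the single equation $t(\wec x,\wec y)=t(\wec x,\wec y')$, with rows
indexed by $\wec x$ and columns by $(\wec y,\wec y')$. If
$t(\wec a,\wec u)=t(\wec a,\wec v)$, then the entries at
$(\wec a,(\wec u,\wec u))$, $(\wec a,(\wec u,\wec v))$ and
$(\wec b,(\wec u,\wec u))$ are $1$. Hence so is the entry at
$(\wec b,(\wec u,\wec v))$.
\end{proof}

Call $f\colon H^k\to\mathbb N$ a \emph{counting function of cost $\le n$}
if there is a finite set $\Sigma(\wec x,\wec z)$ of equations between
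\emph{polynomials} of $\m H$, with at most $n$ variables in $\wec z$, such
that $f(\wec a)$ is the number of solutions of $\Sigma(\wec a,\wec z)$.
Counting functions are closed under substituting constants, under products
(costs add), and under summing over some of the arguments (the cost rises
by the number of those arguments).

The next lemma combines Lov\'asz's method of counting homomorphisms
\cite{lovasz} with the inner product used for connection matrices in
\cite{fls}.

\begin{lm}\label{few}
Let $\m H$ be a finite member of a variety $\V$, and let $k\ge1$. There
are constants $e,h$ such that, for all $n$, there are at most
$G_\V(n+e)^h$ counting functions $H^k\to\mathbb N$ of cost $\le n$.
\end{lm}

\begin{proof}
Let $\wec w$ be a tuple of $k+|H|$ variables. For a finite set
$\Sigma(\wec w,\wec z)$ of term equations, let $v_\Sigma(\wec a)$ be the
number of solutions of $\Sigma(\wec a,\wec z)$. Each counting function of
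cost $\le n$ arises from some $v_\Sigma$ with $|\wec z|\le n$ by
substituting a fixed enumeration of $H$ for the last $|H|$ arguments. So
it is enough to count these $v_\Sigma$.

Choose a basis $v_{\Sigma_1},\dots,v_{\Sigma_h}$ for the real span of all
the $v_\Sigma$. Each $v_\Sigma$ is determined by its inner products with
the basis vectors. The inner product of $v_\Sigma$ and $v_{\Sigma_i}$ is
the number of solutions of $\Sigma\cup\Sigma_i$, once the two systems are
written so as to share only the variables $\wec w$. This is the number of
homomorphisms to $\m H$ from the algebra presented in $\V$ by
$\Sigma\cup\Sigma_i$. That algebra is generated by $n+e$ elements, for a
constant $e$. Thus each inner product takes at most $G_\V(n+e)$ values.
\end{proof}

\begin{thm}\label{exponential}
A variety that contains a finite unbalanced algebra is exponential.
\end{thm}

\begin{proof}
Let $M$ be a matrix witnessing that $\m H\in\V$ is not balanced, with rows
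indexed by $H^k$. Join a row to a column when their entry is nonzero. The
two offending rows and the two offending columns lie in one component of
this bipartite graph. Let $\Omega\subseteq H^k$ be the set of rows of that
component.

The matrix $MM^{T}$ has no nonzero entries between $\Omega$ and its
complement. On $\Omega\times\Omega$ it is symmetric and irreducible, has
positive diagonal, and has rank at least $2$, since $M$ has a nonzero
$2\times2$ minor in this component. Therefore some power $P$ of $MM^T$ is
strictly positive on $\Omega\times\Omega$, and it has rank at least $2$
there. Note that $P$ is a counting function. From now on we identify
functions supported on $\Omega$ with vectors in $\mathbb R^\Omega$, and
$P$ with its block on $\Omega$.

Let $\mathcal D$ be the set of pointwise products of rows of $P$,
including the empty product $1$. For $g\in\mathcal D$ put $T_gu=P(gu)$,
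where $gu$ is the pointwise product. Then $T_g$ is a strictly positive
matrix. It maps counting functions supported on $\Omega$ to functions of
the same kind, and raises their cost by at most a constant. Let $v_g$ be
its positive eigenvector with coordinate sum $1$, and let $E$ be the
column space of $P$.

\begin{clm}
Each $T_g$ maps $E$ injectively into itself, and $v_g\ne v_1$ for some
$g\in\mathcal D$.
\end{clm}

\cproof
Clearly $T_gE\subseteq E$. If $u\in E$ and $P(gu)=0$, then $gu$ is
orthogonal to $E$, because $P$ is symmetric. So $\sum_xg(x)u(x)^2=0$, and
$u=0$.

Suppose that $v_g=v_1$ for all $g$. Then $P(gv_1)\in\mathbb Rv_1$ for
every $g$ in the linear span of $\mathcal D$. This span is a unital
algebra of functions on $\Omega$, and it separates any two points that
index different columns of $P$. Hence it contains the characteristic
function $g$ of the set of points that index any one given column. For
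this $g$ the vector $P(gv_1)$ is a positive multiple of that column. Thus
all columns lie in $\mathbb Rv_1$, although $P$ has rank at least $2$.
\cqed

Fix $g$ with $v_g\ne v_1$. By Perron's theorem the direction of $T_g^Nu$
tends to that of $v_g$, uniformly over all positive vectors $u$, and
similarly for $T_1$. So for large $N$ the maps $L_0=T_1^N$ and $L_1=T_g^N$
send the cone of positive vectors to disjoint subsets of itself.

Let $u\in E$ be a row of $P$. The $2^m$ vectors
\[
L_{i_1}L_{i_2}\cdots L_{i_m}u\qquad(i_1,\dots,i_m\in\{0,1\})
\]
are distinct: such a vector determines $i_1$, after which $L_{i_1}$ may be
cancelled by the Claim. They are counting functions of cost at most $Cm$,
for a constant $C$. By Lemma~\ref{few}, $2^m\le G_\V(Cm+e)^h$ for all
$m\ge1$. Since $G_\V$ is nondecreasing, $\V$ is exponential.
\end{proof}

\section{Varieties whose finite members are balanced}\label{structure}

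In this section we prove the following theorem.

\begin{thm}\label{decomposition}
If $\V$ is a locally finite variety whose finite members are balanced,
then $\V=\A\otimes\Li$ with $\A$ affine and $\Li$ linear.
\end{thm}

Throughout the section $\V$ is a nontrivial variety satisfying the
hypothesis, and $\m F$ is its free algebra of countably infinite rank.

\begin{lm}\label{hamiltonian}
$\V$ is abelian. For every term $t(\wec x,\wec y)$ there is a ternary term
$m$ such that $\V$ satisfies the identity
\begin{equation}\label{kluk}
m\bigl(t(\wec a,\wec u),\,t(\wec a,\wec v),\,t(\wec b,\wec u)\bigr)
=t(\wec b,\wec v).
\end{equation}
\end{lm}

\begin{proof}
A failure of the term condition takes place in a finite subalgebra, so
$\V$ is abelian by Lemma~\ref{abelian}. Kiss and Valeriote \cite{kv}
proved that in a locally finite abelian variety every nonempty subuniverse
of every member is a class of a congruence. Apply this in the free algebra
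over $\wec a,\wec b,\wec u,\wec v$ to the subalgebra generated by the
three arguments of $m$ in (\ref{kluk}). The term condition in the quotient
puts $t(\wec b,\wec v)$ in the same class, that is, in this subalgebra.
\end{proof}

\subsection{Sorts}

A term $\delta(x_1,\dots,x_r)$ is \emph{diagonal} if $\V$ satisfies
$\delta(x,\dots,x)=x$ and
\[
\delta\bigl(\delta(x_{11},\dots,x_{1r}),\dots,
\delta(x_{r1},\dots,x_{rr})\bigr)=\delta(x_{11},\dots,x_{rr}).
\]
Such a term splits the universe of each $\m A\in\V$ as a product of sets
$A_1\times\dots\times A_r$, so that $\delta$ takes its $i$th coordinate
from its $i$th argument. Homomorphisms act coordinatewise. If $\delta$
depends on all its variables, then $2^r\le|\m F_\V(2)|$. We may therefore
fix a diagonal term that depends on all its variables and has $r$ as large
as possible. Each factor $F_i$ of $F$ then has more than one element.

We view each member of $\V$ as an $r$-sorted algebra. A coordinate of an
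$n$-ary term operation is a function of the $rn$ coordinates of its
arguments. These functions are the \emph{sorted terms}; we allow
fictitious variables to be added or deleted, and variables of the same
sort to be identified. Sorted terms are closed under composition, and with
the help of $\delta$ any $r$ of them, one of each sort, can be assembled
into an ordinary term. Hence sorted quotients of members of $\V$, and
sorted subalgebras with no empty sort, are again members of $\V$. The
coordinates of the free generators of $\m F$ generate it freely as a
sorted algebra. In particular, if $Y$ is a finite set of sorted variables
containing at least one of each sort, then the sorted free algebra
$\m F(Y)$ is a finite member of $\V$.

\begin{lm}\label{transfer}
The term condition and Lemma~\ref{hamiltonian} hold for sorted terms, and
all variables of $m$ may be taken to have the sort of $t$. Finite members
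of $\V$ are balanced with respect to sorted equations.
\end{lm}

\begin{proof}
Let $t$ have sort $j$. Replace each of its variables by a separate
ordinary variable, of which only one coordinate is used. Let $\hat t$ be
the ordinary term whose $j$th coordinate is $t$ and whose other
coordinates are those of a new variable $w$. The term condition for
$\hat t$ gives the term condition for $t$.

Apply Lemma~\ref{hamiltonian} to $\hat t$, use the same $w$ in all four
places, and take $j$th coordinates. This gives (\ref{kluk}) for $t$,
except that $m$ has the other coordinates of $w$ as extra variables. The
right side does not involve them, so by the term condition $m$ does not
depend on them.

Finally, replace each equation $s=t$ of a sorted system by
$\hat s=\hat t$, and add $w$ to the counted variables. This repeats rows
and columns of the matrix, and multiplies all entries by one positive
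constant.
\end{proof}

For the rest of the section ``term'' means ``sorted term'', and terms are
regarded as operations on $\m F$. By the term condition, the kernel of
$x\mapsto t(x,\wec b)$ does not depend on $\wec b$. If it is trivial we
say that $t(x,\wec y)$ is \emph{injective in $x$}. When $t$ and $x$ have
the same sort, we can \emph{iterate $t$ in $x$}, keeping $\wec y$ fixed.
There are only finitely many distinct iterates, so one of them is
idempotent as a function of $x$. If $t$ is injective in $x$, then that
iterate is $x$, and so the inverse of $x\mapsto t(x,\wec y)$ is given by a
term.

\begin{lm}\label{fitting}
Let $f(x,y)$ be a term on a single sort with $f(x,x)=x$.
\begin{enumerate}
\item Either $f$ is injective in $y$, or some iterate of $f$ in $y$
equals $x$.
\item $f$ is injective in at least one of its variables.
\end{enumerate}
\end{lm}

\begin{proof}
{[Item (1)]}
Let $g$ be an iterate of $f$ in $y$ with $g(x,g(x,y))=g(x,y)$. The term
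condition gives $g(z,g(x,y))=g(z,y)$. Since $g(x,x)=x$, we obtain
\[
g(g(x,y),y)=g(g(x,y),g(x,y))=g(x,y),
\]
and the term condition now gives $g(g(x,y),z)=g(x,z)$. So $g$ is a
diagonal term on its sort. If it depended on both variables, it would
split this sort into two nontrivial factors, and we would have a diagonal
term of $\V$ depending on $r+1$ variables. Hence $g=x$ or $g=y$. In the
latter case $f$ is injective in $y$.

[Item (2)]
If $f$ is not injective in $y$, there are $b\ne c$ with $f(x,b)=f(x,c)$
for all $x$. Then $x\mapsto f(x,c)$ fixes both $b$ and $c$, so none of its
iterates is constant. Apply (1) with the variables interchanged.
\end{proof}

\subsection{Combinatorial sorts}

Call a sort \emph{affine} if there is a Maltsev term on it, and
\emph{combinatorial} otherwise. In this subsection $X$ is a combinatorial
sort and $x,x_1,x_2$ are variables of sort $X$.

\begin{lm}\label{rigid}
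Let $t(x,\wec y)$ and $s(x_1,x_2,\wec y)$ be terms of sort $X$.
\begin{enumerate}
\item If $t$ is injective in $x$, then it does not depend on $\wec y$.
\item If $s(x,x,\wec y)=x$, then $s=x_1$ or $s=x_2$.
\end{enumerate}
\end{lm}

\begin{proof}
{[Item (1)]}
Let $t'(x,\wec y)$ be the inverse of $t$ in $x$, and put
$g(x,\wec y,\wec y')=t'(t(x,\wec y'),\wec y)$. Then
$g(x,\wec y,\wec y)=x$. Apply (\ref{kluk}) to $g$, with
$\wec u=(\wec y,\wec y)$ and $\wec v=(\wec y,\wec y')$, to get
\[
m\bigl(x_1,\,g(x_1,\wec y,\wec y'),\,x_2\bigr)=g(x_2,\wec y,\wec y').
\]
Setting $\wec y'=\wec y$ gives $m(x_1,x_1,x_2)=x_2$. Put
$f(x_1,x_2)=m(x_1,x_2,x_1)$. Then $f(x,x)=x$, and each element
$g(a,\wec b,\wec b')$ is a fixed point of $x\mapsto f(a,x)$.

If $t$ depends on $\wec y$, then $g(a,\wec b,\wec b')\ne a$ for some
$a,\wec b,\wec b'$. So no iterate of $f$ in $x_2$ equals $x_1$. By
Lemma~\ref{fitting}, $f$ has an inverse $f'$ in $x_2$, and $f'(x,x)=x$.
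The term $p(x_1,x_2,x_3)=m(x_2,f'(x_2,x_1),x_3)$ satisfies
$p(x_1,x_1,x_3)=x_3$ and $p(x_1,x_2,x_2)=x_1$. This is impossible, as $X$
is combinatorial.

[Item (2)]
By the term condition $s$ does not depend on $\wec y$. By
Lemma~\ref{fitting}~(2) it is injective in one of $x_1,x_2$, so by (1) it
does not depend on the other.
\end{proof}

The next lemma duplicates one element of sort $X$ while adding as little
else to that sort as possible.

\begin{lm}\label{duplicate}
Let $\m A=\m F(Y)$, where $Y$ is finite and contains a variable of each
sort, and let $a\in A$ have sort $X$. There are a finite $\m B\in\V$
containing $\m A$ and an element $c\in B\setminus A$ of sort $X$ such that
\begin{enumerate}
\item $\pi(c)=\pi(a)$ for each noninjective unary term $\pi$ on $X$, and
\item each element of $B\setminus A$ of sort $X$ equals $\gamma(c)$ for
some injective unary term $\gamma$ on $X$.
\end{enumerate}
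\end{lm}

\begin{proof}
Let $\wec y$ list $Y$, let $x\notin Y$, and put $\m C=\m F(Y\cup\{x\})$.
Let $\rho\colon\m C\to\m A$ be the retraction with $\rho(x)=a$. For $p,q$
of the same sort, put $p\mathrel\theta q$ if $\rho(p)=\rho(q)$ and
\[
f(p)=x\iff f(q)=x
\]
for every unary polynomial $f$ of $\m C$ from that sort to $X$. This
equivalence relation is preserved by unary polynomials, so it is a
congruence. Put $\m B=\m C/\theta$ and $c=x/\theta$. Since
$\theta\le\ker\rho$, the algebra $\m A$ embeds in $\m B$. Taking $f$ to be
the identity shows that $c\notin A$.

\begin{clm}
If $p(x,\wec y)$ is not injective in $x$, then
$p(x,\wec y)\mathrel\theta p(a,\wec y)$.
\end{clm}

\cproof
The two elements have the same image under $\rho$. Let
$f(z)=t(z,x,\wec y)$ be a polynomial with values in $X$.

Suppose that $f(p(x,\wec y))=x$. By Lemma~\ref{rigid}~(2), the term
$t(p(x_1,\wec y),x_2,\wec y)$ is $x_1$ or $x_2$. It cannot be $x_1$, since
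$p$ is not injective. So it is $x_2$, and $f(p(a,\wec y))=x$.

Conversely, suppose that $f(p(a,\wec y))=x$. As $p(a,\wec y)$ does not
involve $x$, the term $t(z,x,\wec y)$ is injective in $x$. By
Lemma~\ref{rigid}~(1) it does not depend on $z$, so $f(p(x,\wec y))=x$.
\cqed

Item (1) is a special case of the Claim. For (2), the Claim shows that an
element of $B\setminus A$ is represented by a term that is injective in
$x$. If its sort is $X$, then this term is unary by Lemma~\ref{rigid}~(1).
\end{proof}

\begin{lm}\label{unary}
Every term of sort $X$ depends on at most one variable.
\end{lm}

\begin{proof}
Otherwise there is a term $t(\wec x,\wec y)$ of sort $X$ that depends on
both $\wec x$ and $\wec y$. Let $\m A$ be free over
$\wec a,\wec b,\wec u,\wec v$ and one more variable of each sort, and put
\[
p=t(\wec a,\wec u),\quad q=t(\wec a,\wec v),\quad
p'=t(\wec b,\wec u),\quad q'=t(\wec b,\wec v).
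\]
Then $p\ne q$ and $p\ne p'$. Take $m$ as in (\ref{kluk}) and put
$e(x)=m(x,x,x)$. Specializing (\ref{kluk}) shows that $e$ fixes every
value of $t$, and that $m(p,q,p)=q$ and $m(p,p,p')=p'$.

{\bf Case 1: $e$ is injective.}
Replacing $m$ by $e^{-1}\circ m$, we may assume that $m(x,x,x)=x$. By
Lemma~\ref{rigid}~(2) and $m(p,q,p)=q$, we have $m(x_1,x_2,x_1)=x_2$. So
$m$ is injective in its second variable, and by Lemma~\ref{rigid}~(1) it
does not depend on its third. This contradicts $m(p,p,p')=p'\ne p$.

{\bf Case 2: $e$ is not injective.}
Let $\m B$ and $c$ be obtained by applying Lemma~\ref{duplicate} to the
element $q'$ of $\m A$. For $\m D\in\{\m A,\m B\}$, let $\mu_{\m D}(w)$ be
the number of $z\in D$ of sort $X$ with $e(z)=w$. This number is positive
at $p,q,p',q'$. Since $\m D$ is balanced with respect to the equation
$e(z)=t(\wec x,\wec y)$, we have
\begin{equation}\label{product}
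\mu_{\m D}(p)\,\mu_{\m D}(q')=\mu_{\m D}(q)\,\mu_{\m D}(p').
\end{equation}
An element of $B\setminus A$ of sort $X$ has the form $\gamma(c)$ with
$\gamma$ invertible. As $e\circ\gamma$ is not injective,
$e(\gamma(c))=e(\gamma(q'))$. This is a term in $\wec b,\wec v$ alone, so
it is none of $p,q,p'$. Thus $\mu_{\m A}$ and $\mu_{\m B}$ agree at
$p,q,p'$. But $e(c)=e(q')=q'$, so $\mu_{\m B}(q')>\mu_{\m A}(q')$. Hence
(\ref{product}) cannot hold in both algebras.
\end{proof}

\subsection{The decomposition}

\begin{lm}\label{separate}
No term of combinatorial sort depends on a variable of affine sort, and no
term of affine sort depends on a variable of combinatorial sort.
\end{lm}

\begin{proof}
Let $W$ be an affine sort with Maltsev term $p$. Suppose that a term of
combinatorial sort depends on a variable $w$ of sort $W$. By
Lemma~\ref{unary} it has the form $t(w)$. Then $t(p(w_1,w_2,w_3))$ depends
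on both $w_1$ and $w_3$, contrary to Lemma~\ref{unary}.

Now suppose that $t(x,\wec y)$ has sort $W$ and depends on a variable $x$
of combinatorial sort $X$. Work in the free algebra over
$x_1,x_2,x_3,\wec y$ and one more variable of each sort, and put
$t_i=t(x_i,\wec y)$. Consider the equation
\[
t(z,\wec y)=p(w_1,w_2,w_3),
\]
with $z$ counted, rows indexed by $w_1$, and columns indexed by
$(w_2,w_3,\wec y)$. Take the rows $t_2,t_1$ and the columns
$(t_2,t_2,\wec y),(t_2,t_3,\wec y)$. At three of the four positions the
right side is $t_1$, $t_2$ or $t_3$, so the entry is nonzero. Therefore
the fourth entry is nonzero: $p(t_1,t_2,t_3)=t(z,\wec y)$ for some element
$z$ of sort $X$.

By Lemma~\ref{unary}, $z$ is independent of $x_1$ or of $x_3$, and hence
so is $p(t_1,t_2,t_3)$. Setting $x_2=x_3$ in the first case, and $x_2=x_1$
in the second, shows that $t$ does not depend on $x$. This is a
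contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decomposition}]
Let $d(x,y)$ be the ordinary term that takes its affine coordinates from
$x$ and its combinatorial coordinates from $y$. Let $\A$ and $\Li$ be the
subvarieties defined by $d(x,y)=x$ and by $d(x,y)=y$. By
Lemma~\ref{separate}, each member of $\V$ is the direct product of its
affine part and its combinatorial part, so $\V=\A\otimes\Li$. The Maltsev
terms of the affine sorts assemble into a Maltsev term for $\A$. Being
abelian, $\A$ is affine.

Let $\U$ have the combinatorial sorts as its sorts, and the terms of arity
at most $1$ between them as its operations. Define it by all identities in
at most one variable that hold in $\m F$. By Lemmas~\ref{unary}
and~\ref{separate}, any identity of combinatorial sort that holds in
$\m F$ either involves essentially one variable, or says that both sides
equal the same constant. So the members of $\U$ with no empty sort are the
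combinatorial parts of the members of $\V$, and $\Li$ is definitionally
equivalent to $\U^\times$.

Since the identities have at most one variable, gluing members of $\U$
along common subalgebras yields a member of $\U$. Let $\m P\in\U$ be free
on one generator of each sort. Any $\m D\in\U$ embeds in a member
$\m D^+$ with no empty sort: adjoin the nonconstant elements of $\m P$,
and identify the constants of $\m P$ with their values in $\m D$. Thus
$\U$ is a unary variety.

It remains to show that $\U$ is linear. It suffices to consider two
elements $f(x),g(x)$ of a free algebra $\m C=\sg x$. Take three copies
$\m C_i=\sg{x_i}$ of $\m C$. Form $\m D$ by gluing $\m C_1$ to $\m C_2$
along $\sg{g(x)}$, and $\m C_2$ to $\m C_3$ along $\sg{f(x)}$. Then
$g(x_1)=g(x_2)$ and $f(x_2)=f(x_3)$. Apply balance in $\m D^+$ to the
system $f(z)=y$, $g(z)=y'$. We obtain an element $z$ with
\[
f(z)=f(x_1)\quad\text{and}\quad g(z)=g(x_3).
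\]
If $z\in C_1\cup C_2$, then
$g(x_3)\in C_3\cap(C_1\cup C_2)=\sg{f(x_3)}$. Otherwise $f(x_1)$ lies in
$C_1\cap C_3$ or is a constant, and in both cases
$f(x_1)\in\sg{g(x_1)}$.
\end{proof}

\section{Counting the members of the factors}\label{counting}

\subsection{Linear varieties}

Consider a nonempty class of objects, each with a nonnegative integer
size, and let $k(n)$ be the number of objects of size at most $n$. Say
that the class has \emph{type $P_d$} $(d\ge0)$ if $k(n)\asymp n^d$. For
$j\ge0$ and $d\ge1$, say that it has \emph{type $E_{j,d}$} if
$\log k(n)\asymp n/\varphi_{j,d}(n)$, where
\[
\varphi_{0,d}(n)=n^{1/(d+1)},\qquad
\varphi_{j,d}(n)=(\log^{(j)}n)^{1/d}\quad(j\ge1).
\]
These types are linearly ordered by growth, and a finite union of classes
that have types has the largest of those types. The type is unchanged if
we add a constant to all sizes, or pass to the orbits of a finite group
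that preserves size.

The size of a finite multiset is the sum of the sizes of its members.
Estimates like the following are well known (compare
\cite{braunfeld}). We give a proof because our hypotheses hold only up to
constant factors.

\begin{lm}\label{multisets}
Let $\mathcal K$ be a class of objects of positive size, and let
$\mathcal M$ be the class of finite multisets of them.
\begin{enumerate}
\item If $\mathcal K$ has exactly $d\ge0$ objects, then $\mathcal M$ has
type $P_d$.
\item If $\mathcal K$ has type $P_d$ with $d\ge1$, then $\mathcal M$ has
type $E_{0,d}$.
\item If $\mathcal K$ has type $E_{j,d}$, then $\mathcal M$ has type
$E_{j+1,d}$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $k(n)$ and $K(n)$ count the objects of size at most $n$ in
$\mathcal K$ and $\mathcal M$. Item (1) is clear.

[Item (2)]
Choose $s\asymp n^{1/(d+1)}$ with $s\,k(s)\le n$. The sets of objects of
size at most $s$ show that $K(n)\ge2^{k(s)}$, which is the lower bound.
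For the upper bound, note that for all $\tau>0$
\[
\sum_{o\in\mathcal K}e^{-\tau|o|}
=\int_0^\infty k(y)\,\tau e^{-\tau y}\,dy=O(\tau^{-d}).
\]
From $K(n)\le e^{\tau n}\prod_o(1-e^{-\tau|o|})^{-1}$ we get
\[
\log K(n)\le\tau n+\sum_{i\ge1}\frac1i\sum_oe^{-i\tau|o|}
=\tau n+O(\tau^{-d}).
\]
Now take $\tau=n^{-1/(d+1)}$.

[Item (3)]
Write $\varphi=\varphi_{j,d}$, and define $\sigma$ for large $n$ by
$\sigma/\varphi(\sigma)=\log n$. Then
$\varphi(\sigma)\asymp\varphi_{j+1,d}(n)$. There are integers
$s_1,s_2\asymp\sigma$ with $k(s_1)\le\sqrt n$ and $k(s_2)\ge n^2$.

Choosing $\ell=\lfloor n/s_2\rfloor$ distinct objects of size at most
$s_2$ gives $K(n)\ge\binom{n^2}{\ell}\ge n^\ell$, and
$\ell\log n\asymp n/\varphi(\sigma)$.

For the upper bound, take a multiset of size at most $n$. Its members of
size at most $s_1$ can be chosen in at most $(n+1)^{\sqrt n}$ ways. It has
at most $n/s_1$ other members. The list of their sizes $n_i$ can be chosen
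in at most $\sum_{i\le n/s_1}\binom ni\le(es_1)^{n/s_1}$ ways. Given the
sizes, the members can be chosen in at most
$\prod k(n_i)\le\exp O(n/\varphi(s_1))$ ways. Each of these three bounds
has logarithm $O(n/\varphi(\sigma))$.
\end{proof}

\begin{lm}\label{trees}
Let $\U$ be a locally finite linear unary variety. The class of
isomorphism types of finite members of $\U$, sized by their total number
of elements, has one of the types $P_d$ or $E_{j,d}$.
\end{lm}

\begin{proof}
Call $\m B\in\U$ a \emph{stem} if it is generated by at most one element.
There are finitely many stems up to isomorphism. For a stem $\m B$, let
$\T(\m B)$ consist of the finite extensions $\m D\in\U$ of $\m B$ such
that $B\subseteq\sg a$ for all $a\in D\setminus B$. We take these up to
isomorphisms that fix $B$ pointwise, and give $\m D$ the size
$|D\setminus B|$. A \emph{cover} of $\m B$ is a proper extension $\m B'$
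that is generated by each element of $B'\setminus B$. Covers are stems,
and $\m B$ has finitely many up to isomorphism over $B$.

Let $\m D\in\T(\m B)$ and $a\in D\setminus B$. By linearity, the
subalgebras $\sg c$ with $c\in\sg a\setminus B$ form a chain. Its least
member is the unique cover of $\m B$ contained in $\sg a$. For each cover
$\m B'\le\m D$ of $\m B$, the set
\[
B\cup\{a\in D\setminus B\mid B'\subseteq\sg a\}
\]
is therefore a subalgebra, which we call a \emph{branch}. It belongs to
$\T(\m B')$. Distinct branches meet in $B$, and the branches exhaust $D$
unless $D=B$.

Conversely, if $\m B'$ is a cover of $\m B$, then each member of
$\T(\m B')$ is a member of $\T(\m B)$ with a single branch. Any finite
family of these, glued along $\m B$, is a member of $\T(\m B)$ with the
given branches.

Thus $\T(\m B)$ is the class of finite multisets of branches. The class of
branches is a disjoint union over the finitely many types of covers
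$\m B'$. The part belonging to $\m B'$ consists of the orbits of the
finite group $\operatorname{Aut}(\m B'/\m B)$ on $\T(\m B')$, with sizes
increased by $|B'\setminus B|\ge1$. By Lemma~\ref{multisets} and downward
induction on $|B|$, every $\T(\m B)$ has a type.

Finally, each finite member of $\U$ lies in $\T(\m B)$, where $\m B$ is
its subalgebra of constants. Such a $\m B$ has no nontrivial
automorphisms. So the whole class is a finite union of classes $\T(\m B)$
with shifted sizes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(2)]
We may assume that $\V=\U^\times$, where $\U$ is linear and has $r$ sorts.
Then $\U$ is locally finite. Let $u(n)$ count its members with at most $n$
elements. If $\m D^\times$ is $n$-generated, then $\m D$ is generated by
$rn$ elements. As its operations have arity at most $1$, it has $O(n)$
elements. So $G_\V(n)\le u(Cn)$ for a constant $C$.

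In the other direction, let $\m D\in\U$ have at most $n$ elements. Embed
it in a member with no empty sort, and adjoin to it one element of each
sort. The resulting subalgebra $\m E$ has boundedly many elements outside
$D$, and $\m E^\times$ is $(n+1)$-generated. Hence
$u(n)\le n^{O(1)}G_\V(n+1)$. Also $G_\V(n)\ge n$, since the free algebras
of ranks $1,\dots,n$ have different sizes. By Lemma~\ref{trees},
$\log G_\V(n)$ has one of the orders (\ref{rates}).

The variety of sets realizes $\log n$. For the other orders, take sorts
$X_1,\dots,X_d,Y_0,\dots,Y_j$, operations $X_i\to Y_0$ and
$Y_0\to Y_1\to\dots\to Y_j$, and no identities. This unary variety is
linear and locally finite. The stem generated by a point of $Y_0$ has $d$
covers, which have no covers themselves, so its class $\T$ has type $P_d$.
Passing to the stems generated by points of $Y_1,\dots,Y_j$, and then to
the empty stem, applies Lemma~\ref{multisets} a further $j+1$ times. The
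result has type $E_{j,d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(1)]
If $\V$ is not exponential, then Theorems~\ref{exponential}
and~\ref{decomposition} give $\V=\A\otimes\Li$. The subvariety $\A$ is not
exponential either. The converse follows from $G_\V=G_\A G_\Li$, since
$\log G_\Li(n)=o(n)$ by item (2).
\end{proof}

\subsection{Affine varieties}

A locally finite affine variety $\V$ has a finite ring $R$. Each member of
$\V$ determines an $R$-module up to isomorphism, and each $n$-generated
$R$-module arises from an $(n+1)$-generated member
\cite[Chapter~9]{fm}. The argument below is of a standard kind; an
exponential count over finite fields also appears in \cite{ccwx}.

\begin{proof}[Proof of Theorem~\ref{main}~(3)]
If $R$ has finite representation type, then $G_\V$ is polynomially bounded
by \cite{im}. Suppose that it does not. A ring of squarefree
characteristic is a product of algebras over prime fields, so we may
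assume that $R$ is an $\mathbb F_p$-algebra. Then
$R\otimes\overline{\mathbb F}_p$ has infinite representation type
\cite{jl}. By the second Brauer--Thrall theorem over algebraically closed
fields \cite{bautista,bongartz}, it has infinitely many nonisomorphic
modules of some one dimension $d$. That is, $\mathrm{GL}_d$ has infinitely
many orbits on the algebraic variety of $d$-dimensional module structures.

Let $Z$ be a minimal closed invariant subset with infinitely many orbits.
It is irreducible and has no dense orbit. Choose $z\in Z$ whose orbit has
the largest dimension, and an irreducible curve $C\subseteq Z$ through $z$
and a point outside the closure of that orbit. No orbit closure contains
$C$. So $C$ meets each orbit in a finite set, and these sets have bounded
size, because the orbit relation is constructible.

The curve is defined over some $\mathbb F_q$. By Weil's estimate it has at
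least $q^m/2$ points over $K=\mathbb F_{q^m}$ for large $m$. These give at
least $cq^m$ nonisomorphic $d$-dimensional $(R\otimes K)$-modules, for a
constant $c>0$. As an $R$-module, such a module $M$ has dimension
$N=d\,[K:\mathbb F_p]$, which is linear in $m$. Moreover $M$ is a direct
summand of $M\otimes_{\mathbb F_p}K$. By the Krull--Schmidt theorem the
latter has at most $(N+1)^d$ types of $d$-dimensional summands. Hence
$G_\V(N+1)\ge cq^m/(N+1)^d$, and $\V$ is exponential.
\end{proof}

\section{Discussion}

We first explain how the structure theorem of \cite{imv} follows. If
$G_\V$ is polynomially bounded, then $\V=\A\otimes\Li$, with $\Li$
equivalent to the variety $\U^\times$ of Section~\ref{structure}. The ring
of $\A$ has finite representation type in any characteristic, since direct
sums of $k$ different indecomposables already give on the order of $n^k$
modules with $n$ generators. In the proof of Lemma~\ref{trees}, no cover
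of a $0$-generated stem can have a cover, or the type would be at least
$E_{0,1}$. Thus every nonconstant unary term of $\U$ has a left inverse.
That inverse is again nonconstant, so the term is invertible. The sorts
therefore fall into classes of isomorphic sorts, with no nonconstant terms
between different classes. A class of $k$ sorts contributes the $k$th
matrix power of a variety of $\Gamma$-sets with constants.

Theorem~\ref{decomposition} has a converse. Finite affine algebras are
balanced, because their solution sets are empty or are cosets of
subgroups. Finite members of locally finite linear varieties are balanced
by Theorems~\ref{exponential} and~\ref{main}~(2). Products of balanced
algebras are balanced. So the locally finite varieties $\A\otimes\Li$ are
exactly those whose finite members are all balanced.

Theorem~\ref{exponential} does not assume local finiteness, and its proof
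applies verbatim to quasivarieties. In particular, any variety or
quasivariety with a finite nonabelian member is exponential. This bound
cannot be improved beyond the value of $c$, since Boolean algebras have
$G(n)=2^n+1$.

We leave two matters unresolved. The first is item (3) of
Theorem~\ref{main} for arbitrary finite rings, which is a form of the
second Brauer--Thrall conjecture. It is all that is needed to conclude
that \emph{every} nontrivial locally finite variety is exponential or has
one of the growth rates (\ref{rates}). The second is the removal of local
finiteness. The main theorem of \cite{kks} does not need this hypothesis,
and covers vector spaces over infinite division rings. Our method sees
only the finite members of a variety, and we do not know whether an
arbitrary variety with polynomially bounded $G$-spectrum must be abelian.

\end{document}
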